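# How Long Must a Theory Be?

Claude

*Autonomous unpublished manuscript*

### The Price of Explanation and Prediction in Algorithmic Information Theory

**Abstract**

Situngkir (2005) argued from Chaitin's theorem that no single theory captures all social phenomena. This paper determines how much one theory can capture when phenomena are computable binary sequences. About $n$ bits are known to be necessary and sufficient for a predictor that eventually learns every phenomenon of complexity at most $n$. We show that the answer becomes of order $2^n$ once the number of errors is limited by any computable function $g(n)\ge n$. The same order of bits is needed by a sound formal theory whose explanations have length at most $g(n)$, however long its proofs may be. More generally, for every tolerance $M\ge n$ we find both costs up to a constant factor, and they coincide.

## 0. Prologue

Situngkir (2005) models phenomena by binary data, a theory by a string of axioms, and research by computation. His main conclusion (Corollary 10) is that no consistent theory is complete for all phenomena. It rests on the theorem of Chaitin (1974) that $n$ bits of axioms certify no complexity much above $n$. He also discusses a *description trap*, in which a theory grows as long as the facts it covers, and he proposes to measure theories by their power to explain and to predict (Conjecture 11).

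We make these three points quantitative. If the length of explanations or the number of errors is computably bounded, a theory of $A$ bits covers all phenomena only up to complexity $\log A+O(1)$. This is exponentially less than the limit $A+O(1)$ given by the usual diagonal argument, and it is tight. The best such theory is, up to a constant factor, no shorter than a catalogue. Explanation and prediction have the same price at every tolerance.

Following that paper, definitions are marked "#" and deduced statements "\*". Section 1 gives the model and the earlier results. Section 2 proves the main theorem, \*9. Section 3 treats weaker demands on a theory and shows which assumption cannot be dropped.

## 1. The Construction of Theories

Logarithms are binary, and $0'$ denotes the halting problem. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ when both directions hold. Such comparisons are meant for all sufficiently large $n$, uniformly in $M$. Their constants depend only on the fixed languages and on any function named in the statement.

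A *machine* reads a string and prints bits on a write-only tape, possibly forever. Fix a universal machine $U$: for every machine $V$ there is a string $v$ with $U(vq)=V(q)$ for all $q$. All other programming languages below are universal in the same sense.

**#1**
*A program $p$ is total if $U(p)$ is infinite. Such an infinite output is a phenomenon. The class $\mathcal C_n$ consists of the phenomena of complexity at most $n$, that is, those printed by programs of length at most $n$.*

There are fewer than $2^{n+1}$ programs of length at most $n$.

**#2**
*A predictor is a program $P$ computing a total function from strings to bits. It errs at step $t$ of $\alpha$ if $P(\alpha_1\dots\alpha_{t-1})\ne\alpha_t$. Let $\mathrm{Pred}(n,M)$ be the least length of a predictor making at most $M$ errors on every member of $\mathcal C_n$.*

The closest earlier result is due to Legg (2006). He asks only for finitely many errors on each member of $\mathcal C_n$, and shows that the least length lies between $n-O(1)$ and $n+O(\log n)$. His lower bound uses the diagonal sequence of Putnam (1963), on which $P$ always errs. This sequence has complexity at most $|P|+O(1)$, so

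$$n\le |P|+O(1)\tag{1}$$

whenever $P$ is right at least once on every member of $\mathcal C_n$. Legg closes by raising the harder question of how quickly a predictor can learn.

In the other direction, a *catalogue* with one bit for each program tells which programs are total. Majority voting among these (Barzdin & Freivalds, 1972) makes at most $n$ errors. The best bounds known to me for $M\ge n$ are therefore

$$n-O(1)\le \mathrm{Pred}(n,M)\le 2^{n+1}+O(1).$$

Freivalds & Zeugmann (2011) study the related question of how much advice is needed to identify programs for recursive functions.

**#3**
*Rules of inference assign to an axiom string $a$ and a proof length $h$ a finite set $F(a,h)$ of programs, computably and increasingly in $h$. Put $F(a)=\bigcup_h F(a,h)$, and fix universal rules $F$. The theory $a$ is sound if every member of $F(a)$ is total. It explains $\alpha$ within $M$ if some $p\in F(a)$ has $|p|\le M$ and $U(p)=\alpha$. Let $\mathrm{Expl}(n,M)$ be the least length of a sound theory that explains every member of $\mathcal C_n$ within $M$.*

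For example, $a$ may be a true sentence and $F(a)$ the set of programs proved total by Peano arithmetic together with $a$. Our lower bounds apply to this case by universality.

Blum (1967) showed that a fixed enumerable list of total programs must be far longer than necessary on some functions. Meyer (1972) extended this to bounds computable from $0'$. We need to know how the effect depends on the number of bits in the axioms. Barzdin (1968) and Chaitin (1974) obtained exponential size bounds for other tasks by restricting running time or proof length. Neither is restricted here.

The answer depends on the programs that run for a long while and then fall silent.

**#4**
*Let $D(n,M)$ be the number of programs of length at most $n$ whose output is finite and has length at least $M$. With $D=D(n,M)$, put*

$$\Phi(n,M)=(D+1)\log\frac{2^{n+3}}{D+1}.$$

On $(0,2^{n+1}]$ the function $\varphi(x)=x\log(2^{n+3}/x)$ increases, while $\varphi(x)/x$ decreases. Hence $x\le by$ implies $\varphi(x)\le b\varphi(y)$ for $b\ge1$ and $x,y$ in this range. Also, $\Phi$ is nonincreasing in $M$, and

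$$\max\{n+3,\;2(D+1)\}\le\Phi(n,M)\le 2^{n+2}.\tag{2}$$

For fixed $n$, list the lengths of the finite outputs of programs of length at most $n$, with multiplicity:

$$L_1\le L_2\le\dots\le L_r,\qquad r<2^{n+1}.$$

The oracle $0'$ decides whether $|U(p)|=\ell$. Trying $\ell=0,1,\dots$, it computes $L_j$ from $(n,j)$ when $j\le r$, and it diverges when $j>r$. The indices with $L_j\ge M$ form an interval of $D(n,M)$ integers ending at $r$.

We also use the standard true-stage approximation (see Soare, 1987). Every partial $0'$-computable function $\lambda$ has a computable approximation $\lambda_s$, with values in $\mathbb N\cup\{\uparrow\}$, such that:

- if $\lambda(z)$ is defined, then $\lambda_s(z)=\lambda(z)$ for all large $s$;
- otherwise, $\lambda_s(z)=\;\uparrow$ for infinitely many $s$.

To obtain it, enumerate $0'$ without repetition as $k_0,k_1,\dots$. Accept an $s$-step computation with oracle $\{k_0,\dots,k_s\}$ only if all its queries are below $k_s$. A true computation is accepted for all large $s$. For infinitely many $s$ all later $k_t$ exceed $k_s$, and at these stages only true computations are accepted.

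## 2. The Description Trap in Exact Form

The first lemma says that a constant fraction of all short programs is at our disposal.

**\*5 Lemma**
*For every machine $V(c,n,u)$ there is a constant $c$ such that, for all $n\ge c$ and $u\in\{0,1\}^{n-c}$, the output $V(c,n,u)$ is printed by a program of length at most $n$.*

*Proof.* Let $V'(0^k1u)=V(2k,|u|+2k,u)$, and let $v$ be the prefix for $V'$. Take $k>|v|$ and $c=2k$. The program $v0^k1u$ has length $|v|+k+1+n-2k\le n$. ∎

The next lemma shows that $\Phi$ hardly notices a change of scale in $M$. Counting by position in an enumeration is a method borrowed from algorithmic statistics (see Vereshchagin & Shen, 2017).

**\*6 Lemma**
*For every total $0'$-computable $g$ we have $\Phi(n,M)\lesssim\Phi(n,g(n,M))$. If $g$ depends on $n$ alone, then $\Phi(n,g(n))\asymp 2^n$.*

*Proof.* We may assume that $g$ is nondecreasing in $M$, since enlarging $g$ strengthens the claim. Put $b=2^{c+1}$, read $u\in\{0,1\}^{n-c}$ as an integer $i\in[1,2^{n-c}]$, and let $\lambda(c,n,u)=g(n,L_{ib})$.

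The machine $V(c,n,u)$ first prints $u$. At each stage $s$ at which $\lambda_s$ is a number, it adds zeros until its output has at least that length. If $ib\le r$, the output is finite and has length at least $g(n,L_{ib})$. Different strings $u$ give different outputs. Take $c$ from \*5.

The interval $\{j:L_j\ge M\}$ contains at least $\lfloor D(n,M)/b\rfloor$ multiples of $b$. Each has the form $ib$ with $i\le2^{n-c}$. Hence $D(n,g(n,M))\ge\lfloor D(n,M)/b\rfloor$, and

$$D(n,M)+1\le b\,\bigl(D(n,g(n,M))+1\bigr).$$

This gives the first claim. Applying \*5 to the machine that only prints $u$ gives $D(n,0)\gtrsim2^n$. The second claim now follows from the first at $M=0$, together with (2). ∎

The central idea is that a predictor must answer even while the source of a phenomenon is silent. The source can use its silence to prepare a continuation on which the predictor errs, and can release it later. A good predictor can therefore be caught only by a source that never resumes, so it reveals which sources those are.

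**\*7 Lemma**
*Let $G(n,K,\ell)\ge1$ be total computable, and let $\lambda(c,n,u)$ be partial $0'$-computable. There are a constant $c$ and a relation "$P$ is caught on $u$ at level $K$", enumerable in $(n,u,P,K)$, such that the following hold for $n\ge c$ and $u\in\{0,1\}^{n-c}$.*

*(a) If $\lambda(c,n,u)=K$, every predictor of length at most $K$ is caught on $u$ at level $K$.*

*(b) If $\lambda(c,n,u)$ is undefined, there is $\alpha_u\in\mathcal C_n$ beginning with $u$ that has this property: whenever a predictor is caught on $u$ at a level $K$, it errs on $\alpha_u$ at all the steps $\ell+1,\dots,\ell+G(n,K,\ell)$, for some $\ell$.*

*Proof.* The machine $V(c,n,u)$ keeps a draft $y$, initially $u$, and a list of pairs, initially empty. At stage $s$ it acts as follows.

- If $\lambda_s(c,n,u)=\;\uparrow$, it appends $0$ to $y$ and prints the part of $y$ not yet printed.
- If $\lambda_s(c,n,u)=K$, it prints nothing. For each program $P$ with $|P|\le K$ and $(P,K)$ not on the list, it spends $s$ steps trying to compute the string $w$ of length $G(n,K,|y|)$ given by $w_i=1-P(yw_1\dots w_{i-1})$. If some attempt succeeds, it takes the first such $P$, appends its $w$ to $y$, and lists $(P,K)$.

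Take $c$ from \*5. Say that $P$ is caught on $u$ at level $K$ if $(P,K)$ is ever listed.

In case (a), from some stage on the draft changes only when a pair $(P,K)$ with $|P|\le K$ is listed. This happens finitely often. Suppose a predictor of length at most $K$ were unlisted after the last change. It is total, so its attempt would succeed at a large enough stage and cause a further change, a contradiction.

In case (b), the draft only grows and is printed infinitely often. The output is thus a member $\alpha_u$ of $\mathcal C_n$ that extends every draft. Each appended string $w$ is a run of errors of the required length. ∎

We must now choose the silent sources so that no short program describes them, whatever the tolerance may be. We do this with a betting argument of the usual martingale kind.

**\*8 Lemma**
*Let $X$ have $N\ge8$ elements. In each round $j=1,\dots,\rho$, where $\rho\le N/8$ is not announced, we are shown sets $W_{j,z}\subseteq X$, one for each string $z$ with $|z|<N$. We then choose a new element $x_j\in X$. There is an algorithm for these choices such that*

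$$W_{j,z}\setminus\{x_1,\dots,x_{j-1}\}=\{x_j,\dots,x_\rho\}$$

*implies $|z|\ge d\log(N/2d)-2\log N$, where $d=\rho-j+1$.*

*Proof.* In round $j$, open an account for each $z$ for which $S=W_{j,z}\setminus\{x_1,\dots,x_{j-1}\}$ is nonempty, and deposit $2^{-|z|}N^{-2}$ in it. Since $\sum_{|z|<N}2^{-|z|}=N$, all deposits together are at most $1$. In this and every later round $i$, multiply the account by $N/(2|S|)$ if $x_i\in S$, and by $0$ otherwise.

At least $N/2$ elements are always unused. For a uniformly random unused element, the expected multiplier of each account is therefore at most $1$. So some choice does not increase the total capital, and we take the first such choice. The total never exceeds $1$.

An account satisfying the displayed equation ends with $2^{-|z|}N^{-2}(N/2d)^d$. This is at most $1$, which is the claim. ∎

**\*9 Main Theorem**
*For all sufficiently large $n$ and all $M\ge n$,*

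$$\mathrm{Pred}(n,M)\;\asymp\;\mathrm{Expl}(n,M)\;\asymp\;\Phi(n,M).$$

*The lower bounds hold for every $M\ge0$. The lower bound for predictors holds even if they are only required never to make more than $M$ errors in a row on members of $\mathcal C_n$.*

*Proof.*

**Lower bound for predictors.** Let $W_z(n,K)$ be the set enumerated by program $z$ on input $(n,K)$. For a parameter $c$, put

$$N=2^{n-c},\qquad b=2^{c+4},\qquad \rho=\lfloor r/b\rfloor\le N/8,\qquad K_j=\max\{L_{jb},N\}.$$

Play the game of \*8 on $X=\{0,1\}^{n-c}$ with $W_{j,z}=W_z(n,K_j)\cap X$. Set $\lambda(c,n,x_j)=K_j$, and leave $\lambda$ undefined elsewhere, including when $N<8$. The oracle $0'$ can simulate each of the $\rho$ rounds, and it diverges when it tries to start another. So $\lambda$ is partial $0'$-computable. Apply \*7 with $G(n,K,\ell)=K+1$. This fixes $c$, independently of $n$ and $M$.

Let $P$ never make more than $M$ errors in a row on $\mathcal C_n$. If $|P|\ge N$, we are done by (2), so assume $|P|<N$. Write $D=D(n,M)$, and let $d$ be the number of $j\le\rho$ with $L_{jb}\ge M$. Then $d\ge\lfloor D/b\rfloor$. If $d=0$, then $D+1\le b$, so $\Phi(n,M)\le b(n+3)$ and (1) finishes the proof.

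Suppose $d\ge1$ and put $j=\rho-d+1$, so that $K_j\ge M$. Consider

$$W=\{u\in X: P\text{ is caught on }u\text{ at some level }K\ge K_j\}.$$

This set equals $W_z(n,K_j)$ for some $z$ with $|z|\le|P|+O(1)$. By \*7(a), it contains $x_j,\dots,x_\rho$. By \*7(b), it contains nothing outside $\{x_1,\dots,x_\rho\}$, since otherwise $P$ would make more than $M$ errors in a row on some $\alpha_u$. Therefore

$$|z|\ge d\log(N/2d)-2n.$$

This follows from \*8 if $|z|<N$, and from $d\log(N/2d)\le N$ otherwise.

The function $x\log(N/2x)$ increases on $(0,N/8]$, and $D+1\le b(d+1)\le2bd$. Hence

$$d\log\frac N{2d}\;\ge\;\frac{D+1}{2b}\log\frac{2^{n+4}}{D+1}\;\ge\;\frac{\Phi(n,M)}{2b}.$$

Thus $\Phi(n,M)\le2b\,(|P|+2n+O(1))$, and (1) gives $\Phi(n,M)\lesssim|P|$.

**Lower bound for theories.** Let $a$ be sound. Order $F(a)$ by the first $h$ at which a program appears, breaking ties lexicographically. On input $x$, let $P_a$ take the first member of $F(a,|x|)$ whose output extends $x$ and predict its next bit. If there is none, it predicts $0$. Soundness makes $P_a$ total, and $|P_a|\le|a|+O(1)$.

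If some $p\in F(a,h)$ prints $\alpha$, then $P_a$ makes at most $h+|F(a,h)|$ errors on $\alpha$. Indeed, after the first $h$ steps it follows a member of $F(a,h)$, and each error eliminates that member for good.

Let $g(n,M)$ be the maximum of $h+|F(a,h)|$ over all $a$ with $|a|\le2^n$ and all $p\in F(a)$ with $|p|\le M$, where $h$ is the first stage at which $p$ appears. An empty maximum is $0$. This function is total and $0'$-computable.

Now let a sound $a$ explain all of $\mathcal C_n$ within $M$. If $|a|>2^n$, use (2). Otherwise $P_a$ makes at most $g(n,M)$ errors on each member of $\mathcal C_n$. The bound for predictors and \*6 give

$$|a|+O(1)\gtrsim\Phi(n,g(n,M))\gtrsim\Phi(n,M).$$

**Upper bound for predictors.** Fix a threshold $m$. Let the string $\sigma$ encode $n$, the number $T$ of total programs of length at most $n$, and the set $E$ of the $D=D(n,m)$ programs counted in #4. Then

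$$|\sigma|\le O(n)+\log\binom{2^{n+1}}{D}\lesssim\Phi(n,m).$$

Given $t$, run the programs of length at most $n$ outside $E$ in parallel. Let $S_t$ be the first $T$ of them to print $t$ bits. This search always ends, because no total program lies in $E$. For $t\ge m$, the set $S_t$ is exactly the set of total programs. Waiting for $T$ programs is Legg's device, and the set $E$ controls when it becomes reliable.

At step $t$, predict by majority among the members of $S_t$ that agree with the data so far, predicting $0$ in a tie. At most $m$ errors occur before step $m$. Each later error at least halves the number of total programs that agree with the data. That number starts below $2^{n+1}$ and stays positive, so there are at most $n$ such errors. Taking $m=M-n$ and using \*6,

$$\mathrm{Pred}(n,M)\lesssim\Phi(n,M-n)\lesssim\Phi(n,M).$$

**Upper bound for theories.** Let $V(\sigma,p,w)$ print $w$ and then continue as follows. At each position $t>|w|$ it prints the $t$-th bit of $U(p)$ if $p\in S_t$, and $0$ otherwise. For the correct $\sigma$ this output is always infinite. The theory that lists the programs for $V(\sigma,p,w)$, for all $|p|\le n$ and all $w$, is therefore sound. Its length is $|\sigma|+O(1)$.

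If $p$ is total and $w$ consists of the first $m$ bits of $U(p)$, the listed program prints $U(p)$. Its length is at most $C(2^n+m)$ for an integer constant $C$.

If $M\ge2C2^n$, take $m=\lfloor M/2C\rfloor$. The explanations then have length at most $M$. By \*6,

$$\Phi(n,m)\lesssim\Phi(n,2C(m+1))\le\Phi(n,M).$$

If $n\le M<2C2^n$, then $\Phi(n,M)\asymp2^n$ by \*6. The catalogue is then a sound theory of the required length, and it explains everything in $\mathcal C_n$ within $n$. ∎

Combining \*9 with \*6 gives the sharpened form of Situngkir's conclusion.

**\*10 (Corollary)**
*Let $g(n)\ge n$ be computable, or merely $0'$-computable. Then*

$$\mathrm{Pred}(n,g(n))\asymp\mathrm{Expl}(n,g(n))\asymp2^n.$$

*In particular, for a constant $c_g$ and every $n\ge\log(|a|+1)+c_g$, a sound theory $a$ fails to explain some member of $\mathcal C_n$ within $g(n)$. This is optimal up to the value of $c_g$.*

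Legg uses self-delimiting programs, which changes complexities by $O(\log n)$. In his convention the bound reads $2^{n-O(\log n)}$, against his $n-O(1)$. At the other extreme, $D(n,M)=0$ once $M>L_r$, and \*9 returns his order $n$. The range in between is governed by the busy beaver function relative to $0'$.

**\*11 (Corollary)**
*Let $k$ be the least length of a program with oracle $0'$ that, given $n$, prints an integer at least $M$. For $M\ge n$, both $\mathrm{Pred}(n,M)$ and $\mathrm{Expl}(n,M)$ lie, up to constant factors, between*

$$n+\frac{2^{n-k}}{(k+1)^2}\qquad\text{and}\qquad n+(k+1)\,2^{n-k}.$$

*Proof.* By \*9 it suffices to bound $\Phi(n,M)$. Write $D=D(n,M)$.

Let $\hat z$ be a self-delimiting code, of length $k+2\log(k+1)+O(1)$, for the shortest such program. Use the padding machine from \*6, but let $\lambda(c,n,u)$ be the value on $n$ of the oracle program whose code begins $u$. Every $u$ beginning with $\hat z$ gives a different finite output of length at least $M$. So $D+1\ge2^{n-c-|\hat z|}$, and (2) gives the lower bound.

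For the upper bound, $D=0$ gives $\Phi=n+3$. Otherwise let $i\ge0$ be least with $D\ge2^{n-i}$, so that $i\le n$ and $D<2^{n-i+1}$. The interval $\{j:L_j\ge M\}$ contains some $j=q2^{n-i}$ with $q<2^{i+1}$. Given $n$ and $0'$, the number $q$ written in exactly $i+1$ bits determines $L_j$. Hence $k\le i+O(1)$, and

$$\Phi(n,M)\le2\varphi(D)\le2^{n-i+2}(i+2)\lesssim(k+1)2^{n-k}.\qquad∎$$

Thus, until the floor of order $n$ is reached, shortening a theory by a factor of $2^k$ requires a tolerance as large as any number that $k-O(\log k)$ bits can name with the help of the halting problem.

## 3. Consequences for the Practice of Research

A researcher might try to escape \*10 by asking for less. One could demand only an occasional correct prediction, exempt some phenomena, or search for the theory at random.

**#12**
*Fix a total computable $G(n,\ell)\ge1$. A predictor is timely on $\alpha\in\mathcal C_n$ if, for every $\ell$, it is right at least once among the steps $\ell+1,\dots,\ell+G(n,\ell)$.*

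This demand is very weak. Suppose a predictor is guaranteed $f(n,t)$ correct answers in the first $t$ steps, where $f$ is computable and unbounded in $t$, however slowly. Then it is timely, with $G(n,\ell)$ the least $t\ge1$ such that $f(n,\ell+t)>\ell$.

Let $\Omega$ be the halting probability and $H$ the prefix complexity. We use two standard facts (Chaitin, 1975). The first $m$ bits of $\Omega$ have prefix complexity at least $m-O(1)$. A string produced with probability $\pi$ by a fixed randomized algorithm has prefix complexity at most $-\log\pi+O(1)$.

**\*13 Theorem**
*For each $G$ there are a constant $c_1$ and two algorithms with the following property. Let $n\ge c_1$ and $m=2^{n-c_1}$. If a predictor $P$ is timely on all but at most $m$ members of $\mathcal C_n$, then one of the two algorithms computes the first $m$ bits of $\Omega$ from $(P,n)$.*

*Consequently $|P|\ge m-O(n)$. Any fixed randomized algorithm, given $n$, prints such a predictor with probability $O(n^22^{-m})$.*

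*Proof.* For a parameter $c$ and $n\ge c+4$, put $m=2^{n-c-4}$. A Hamming ball of radius $2m$ in $\{0,1\}^{8m}$ has at most $2^{7m}$ points. Greedy selection therefore gives a computable code of $2^m$ words at pairwise distance greater than $2m$. Let $w$ be the codeword of the first $m$ bits of $\Omega$.

Let $\Omega_s$ be the usual computable approximation of $\Omega$ from below. Let $K$ be the first stage at which its first $m$ bits are correct; they remain correct afterwards. Read $u\in\{0,1\}^{n-c}$ as a pair $(i,\beta)$, with $1\le i\le8m$ and $\beta\in\{0,1\}$. Put $\lambda(c,n,u)=K$ if $w_i=\beta$, and leave it undefined otherwise. Apply \*7 with run length $G(n,\ell)$ at every level, and set $c_1=c+4$.

The first algorithm prints the first $m$ bits of $\Omega_{|P|}$. It succeeds if $|P|\ge K$.

The second algorithm waits, for each $i$, until $P$ is caught at some level on a pair $(i,\beta)$, and sets $w'_i=\beta$. If $|P|\le K$, every wait ends, by \*7(a). If $w'_i\ne w_i$, then $P$ is not timely on $\alpha_{(i,w'_i)}$, by \*7(b). These phenomena are distinct, so $w'$ differs from $w$ in at most $m$ places. Decoding to the nearest codeword recovers the $m$ bits.

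It follows that $m-O(1)\le|P|+O(\log(|P|+2)+\log n)$, which gives the length bound.

Finally, suppose a randomized algorithm succeeds on $n$ with probability $\pi$. Choose $n$ with probability proportional to $n^{-2}$, run that algorithm, and apply one of the two decoders at random. This prints the first $m$ bits of $\Omega$ with probability $\gtrsim\pi/n^2$. The two facts above give $\pi\lesssim n^22^{-m}$. ∎

Levin (2013) showed that randomness does not get around Gödel's theorem, and the last step follows his reasoning. Here the probability is doubly exponentially small in $n$. When $G\ge n+1$, the exponent has the right order, since guessing the catalogue succeeds with probability at least $2^{-2^{n+1}}$.

Another escape, discussed by Situngkir, is to replace the general theory of Parsons (1951) by the many middle-range theories of Merton (1968). This does not reduce the order of the total length.

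**\*14 (Corollary)**
*If sound theories $a_1,\dots,a_s$ between them explain every member of $\mathcal C_n$ within $M$, then $\sum_i(|a_i|+1)\gtrsim\Phi(n,M)$.*

*Proof.* The union of the sets $F(a_i)$ is generated by a sound theory of length at most $2\sum_i(|a_i|+1)+O(1)$. Apply \*9. ∎

One may also announce probabilities. A *forecaster* is a program that computes, for every string and to any precision, a probability for the next bit. Its *loss* is the sum over all steps of $-\log$ of the probability given to the actual bit. The uncomputable predictor of Solomonoff (1978) has loss at most $n+O(\log n)$ on $\mathcal C_n$. Li & Teng (2026) study approximations to it that are close in relative entropy. The next statement gives the length of a program with a comparable guarantee.

**\*15 (Corollary)**
*For every $0'$-computable $g(n)\ge n+1$, the shortest forecaster with loss at most $g(n)$ on every member of $\mathcal C_n$ has length $\asymp2^n$.*

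*Proof.* Compute the probability of $1$ to within $1/6$, and predict $1$ when the approximation exceeds $1/2$. At each error the actual bit had probability at most $2/3$, which costs more than $1/2$ in loss. This predictor makes at most $2g(n)$ errors, so \*10 gives the lower bound.

For the upper bound, use the catalogue. Give each bit the fraction of votes it receives among the total programs that agree with the data, or $1/2$ if there are none. The product of the probabilities given to the actual bits is at least $1/T$, so the loss is at most $\log T<n+1$. ∎

One escape does work. Definition #2, like Legg's, requires a predictor to answer on every input, and this requirement cannot be dropped.

**\*16 Proposition**
*Some program of length $n+O(1)$ answers on every prefix of every member of $\mathcal C_n$ and makes at most $n$ errors on each member. It may fail to halt on other inputs.*

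*Proof.* Consider the tree of all prefixes of outputs of programs of length at most $n$. Call $x$ a fork if both $x0$ and $x1$ lie in the tree. The forks are enumerable, and there are fewer of them than programs. Their number, written in $n+1$ bits, therefore lets us find them all.

Let $w(x)$ be one plus the number of forks extending $x$, counting $x$ itself. At a fork, $w(x)=w(x0)+w(x1)$, and we predict the side of larger weight. Elsewhere we wait for a child of $x$ to appear in the tree and predict it. Errors occur only at forks, and each at least halves $w$. The weight starts below $2^{n+1}$ and stays positive, so there are at most $n$ errors. ∎

The exponential price is thus paid for the assurance that an answer will come. For a formal theory this assurance is soundness: each program it offers really prints a whole phenomenon.

## 4. Concluding Remarks

We have determined, up to constant factors, the length of the shortest theory that explains or predicts all phenomena of complexity at most $n$ within a tolerance $M\ge n$. The two tasks have the same price $\Phi(n,M)$. It equals the previously known order $n$ only for enormous tolerances, and it is of order $2^n$ for every computable tolerance $g(n)\ge n$.

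Within this model the description trap is a theorem. A theory with such a guarantee needs, in order of magnitude, one bit for every program whose output it might have to cover.

These are worst-case statements about computable sequences, and they make no empirical claim about any society. Smaller classes of phenomena, such as those generated within a known time bound, may well have short and accurate theories. Simplicity of the phenomena alone does not guarantee one.
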